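\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ev}{ev}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\s}{\mathfrak{s}}
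\newcommand{\fu}{\mathfrak{u}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\ze}{{\bar 0}}
\newcommand{\on}{{\bar 1}}

\begin{document}

\title{Dixmier modules and primitive ideals for finite dimensional Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Duflo, Moeglin and Rentschler classified the primitive ideals of the enveloping algebra of an algebraic Lie algebra in terms of coadjoint orbits and the semisimple case. We prove the corresponding theorem for every finite dimensional complex Lie superalgebra $\g$. To an even linear form $f$ we attach a central extension $\s_f$ of a semisimple Lie superalgebra, and to a graded primitive ideal $Q$ of $U(\s_f)$ with the appropriate central character we attach an ideal $I(f,Q)$ of $U(\g)$. We show that these are exactly the graded primitive ideals, and we determine when two of them coincide. If the odd part of $\g$ lies in its radical, this gives a complete classification, and a bijection with the primitive ideals of $U(\g_\ze)$.
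\end{abstract}

\tableofcontents

\section{Motivation}

\noindent We work over $\C$. Lie superalgebras $\g=\g_\ze\oplus\g_\on$ are finite dimensional, and their ideals and subalgebras are graded. We regard a linear form on $\g_\ze$ as a form on $\g$ which vanishes on $\g_\on$.

\subsection{Classical motivation -- The orbit method}

The primitive ideals of the enveloping algebra of a Lie algebra were classified in three stages.

\begin{itemize}
\item For a solvable Lie algebra they correspond to coadjoint orbits, by work of Dixmier, Conze, Duflo and Rentschler \cite[Chapter 6]{Dixmier}.

\item For a semisimple Lie algebra they are the annihilators of simple highest weight modules \cite{Duflo77}. Joseph, Barbasch and Vogan determined when two such annihilators coincide, see \cite{Jantzen}.

\item For an arbitrary algebraic Lie algebra, Duflo \cite{Duflo82} constructed every primitive ideal from a linear form and a primitive ideal for a reductive Lie algebra. Moeglin and Rentschler \cite{MR} proved that these data are unique up to conjugacy.
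\end{itemize}

\noindent This paper concerns the analogue of the third stage.

\subsection{Second motivation -- Lie superalgebras}

Let $\g$ be a Lie superalgebra, with parity automorphism $\sigma$. An ideal of $U(\g)$ is \emph{graded primitive} if it has the form $P\cap\sigma(P)$ with $P$ primitive. These are the annihilators of the simple graded modules, and $P\cap\sigma(P)$ determines the pair $\{P,\sigma(P)\}$.\\

\noindent Graded primitive ideals were described for nilpotent $\g$ by Bell and Musson \cite{BM} and Herscovich \cite{Herscovich}, and for completely solvable $\g$ by Letzter \cite{Letzter92}. For classical simple $\g$, Musson \cite{Musson} proved the highest weight theorem, and in type I Letzter \cite{Letzter96} found a bijection with the primitive ideals of $U(\g_\ze)$. For general $\g$, Letzter \cite{Letzter89} proved the Dixmier-Moeglin equivalence by comparing $U(\g)$ with $U(\g_\ze)$, but this comparison is only a finite correspondence. There is also a little group method for unitary representations of super semidirect products \cite{CCTV}.\\

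\noindent To our knowledge, no analogue of the theorem of Duflo, Moeglin and Rentschler has been published. Several of its ingredients are missing for superalgebras. The theorems of Lie and Levi both fail. Moreover, a primitive ideal need not meet the enveloping algebra of an ideal $\fa$ in a semiprime ideal. For instance, let $\g$ have basis $x,y,z$, with $x,y$ odd and $[x,y]=z$ the only non-zero bracket, and take $\fa=\C y+\C z$ and $P=(z-1)$. Then $y$ generates a non-zero nilpotent ideal of $U(\fa)/(P\cap U(\fa))$. Geometrically, coadjoint orbits acquire odd directions.

\subsection{Main results}

Given an ideal $\fa$ of $\g$ and $\lambda\in\fa_\ze^*$, set
\[
\g^\lambda:=\{x\in\g:\lambda([x,\fa])=0\},\qquad \fa^\lambda:=\fa\cap\g^\lambda,\qquad \fk^\lambda:=\fa^\lambda\cap\ker\lambda .
\]
Then $\fk^\lambda$ is an ideal of the subalgebra $\g^\lambda$, and we call $\fl_\lambda:=\g^\lambda/\fk^\lambda$ the \emph{little algebra}. Its ideal $\fa^\lambda/\fk^\lambda$ is even and central, of dimension at most 1.\\

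\noindent Let $\n$ be the largest nilpotent ideal of $\g$, and let $\fa(\g):=\{x\in\n:[\n,[\n,x]]=0\}$ be its second centre.

\begin{definition}\label{data}
Let $f\in\g_\ze^*$, let $\lambda$ be its restriction to $\fa(\g)$, and let $f'$ be the form induced by $f$ on $\fl_\lambda$. Define a subquotient $\s_f$ and a subspace $\fu_f$ of $\g$ by recursion on $\dim\g$:
\begin{itemize}
\item If $\g^\lambda=\g$ and $\fk^\lambda=0$, we call $\lambda$ \emph{terminal}, and set $\s_f:=\g$ and $\fu_f:=\fa(\g)$.
\item Otherwise, set $\s_f:=\s_{f'}$, and let $\fu_f$ be the sum of $\fa(\g)$ and the preimage of $\fu_{f'}$ in $\g^\lambda$.
\end{itemize}
Set $\z_f:=\fa(\s_f)$. A \emph{Duflo pair} is a pair $(f,Q)$, where $Q$ is a graded primitive ideal of $U(\s_f)$ containing $z-f(z)$ for all $z\in\z_f$.
\end{definition}

\noindent We will see that $\z_f$ is even and central of dimension at most 1, and that $\s_f/\z_f$ is \emph{semisimple}, i.e. has no non-zero solvable ideal. By induction, any form which agrees with $f$ on $\fu_f$ gives the same $\s_f$, the same $\fu_f$ and the same character of $\z_f$.\\

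\noindent In section 5, we will construct an ideal $I(f,Q)$ of $U(\g)$ from each Duflo pair, by induction and by tensoring with modules over Weyl-Clifford algebras. Let $\mathcal{A}$ be the \emph{adjoint group}, the smallest closed subgroup of $\Aut(\g)$ whose Lie algebra contains $\ad\g_\ze$.

\begin{main}\label{A}
Let $\g$ be any finite dimensional complex Lie superalgebra.
\begin{enumerate}
\item[$(i)$] The graded primitive ideals of $U(\g)$ are precisely the ideals $I(f,Q)$, where $(f,Q)$ is a Duflo pair.
\item[$(ii)$] $I(f_1,Q_1)=I(f_2,Q_2)$ if and only if there exists $\gamma\in\mathcal{A}$ such that $\gamma f_1$ agrees with $f_2$ on $\fu_{f_2}$ and $\gamma(Q_1)=Q_2$.
\item[$(iii)$] $I(f,Q_1)\subseteq I(f,Q_2)$ if and only if $\bigcap_\gamma\gamma(Q_1)\subseteq Q_2$, where $\gamma$ runs over the elements of $\mathcal{A}$ such that $\gamma f$ agrees with $f$ on $\fu_f$.
\end{enumerate}
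\end{main}

\noindent\textbf{Note:} We do not assume that $\g$ is algebraic. Like its classical counterpart, Theorem \ref{A} takes the semisimple case as its input, here together with central extensions. We do not solve that case. Semisimple Lie superalgebras need not be direct sums of simple ones \cite{Kac}, and their primitive ideals are not known in general.\\

\noindent When every $\s_f$ is an ordinary Lie algebra, the classification is complete. We prove the following in section 6. It applies, for example, to all Poincar\'e superalgebras.

\begin{main}\label{B}
Suppose that $\g_\on$ lies in the largest solvable ideal of $\g$. Then every $\s_f$ is a reductive Lie algebra, so every graded primitive ideal of $U(\g)$ has the form $I(f,\Ann L)$ for a simple highest weight $\s_f$-module $L$. Moreover, there is a canonical bijection between the graded primitive ideals of $U(\g)$ and the primitive ideals of $U(\g_\ze)$.
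\end{main}

\noindent The overall strategy is the little group method of Mackey, Dixmier and Duflo. The main work lies in sections 3 and 4, where we treat an abelian ideal. We localise along the orbit without discarding its odd directions, prove a control theorem there, and then show that every invariant ideal of the little algebra spreads out over the whole orbit.

\section{Preliminaries}

We write $U:=U(\g)$, and $[\;,\;]$ always denotes the supercommutator.

\subsection{Group actions and primitive ideals}

\begin{definition}
A linear algebraic group $G$, acting rationally on $\g$ by even automorphisms, is \emph{admissible} if its image in $\Aut(\g)$ contains $\mathcal{A}$ and $\sigma$.
\end{definition}

\noindent If $G$ is admissible, then $G$-stable subspaces of $U$ are graded and stable under $\ad\g_\ze$. If $\fa$ is a $G$-stable ideal and $\lambda\in\fa_\ze^*$, then the stabiliser $G_\lambda$ is admissible for $\fl_\lambda$. Indeed, $\sigma$ fixes $\lambda$, and in characteristic 0 the Lie algebra of a stabiliser is the stabiliser in the Lie algebra.\\

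\noindent For an ideal $I$, write $I:G=\bigcap_{\gamma\in G}\gamma(I)$. A proper $G$-stable ideal $I$ is \emph{$G$-prime} if, whenever it contains a product of two $G$-stable ideals, it contains one of them. It is \emph{locally closed} if it differs from the intersection of the $G$-primes which strictly contain it. Let $\PP(\g,G)$ be the set of locally closed $G$-primes of $U$.\\

\noindent We will use the following published results. Recall that a prime $P$ is \emph{rational} if the Goldie quotient ring of $U/P$ has centre $\C$.

\begin{itemize}
\item $U$ is a Noetherian Jacobson ring, and a prime of $U$ is primitive if and only if it is rational, if and only if it is locally closed \cite{Letzter89}.
\item Let a linear algebraic group $G$ act rationally on an algebra, and let $P,P'$ be rational ideals. Then $P:G=P':G$ if and only if $P'\in G\cdot P$ \cite{Lorenz08}. Also, $P$ is locally closed among primes if and only if $P:G$ is locally closed among $G$-primes \cite[Theorem 1]{Lorenz09}. These results extend work of Moeglin, Rentschler and Vonessen.
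\end{itemize}

\begin{proposition}\label{cores}
If $G$ is admissible, then $Q\mapsto Q:G$ induces a bijection from the $G$-orbits of graded primitive ideals onto $\PP(\g,G)$. If $G=\mathcal{A}\times\langle\sigma\rangle$, then $\PP(\g,G)$ is the set of graded primitive ideals.
\end{proposition}

\begin{proof}
Since $G$ induces $\sigma$, its orbits on primitive ideals correspond to its orbits on graded primitive ideals. So the results above show that the map is well defined and injective.

A $G$-prime $I$ is semiprime, since $U$ is Noetherian. Hence it is an intersection of primitive ideals $P$, and so of the $G$-primes $P:G$. If $I$ is locally closed, it equals one of them.

Finally, every ideal of $U$ is stable under $\ad\g_\ze$, and therefore under $\mathcal{A}$.
\end{proof}

\subsection{Abelian ideals and orbits}

Let $G$ be admissible, and let $\fa$ be a $G$-stable ideal with $[\fa,\fa]=0$. Then $U(\fa)$ is the supercommutative algebra $S(\fa)=S(\fa_\ze)\otimes\Lambda(\fa_\on)$. For an ideal $I$ of $U$, let $Z(I)\subseteq\fa_\ze^*$ be the zero set of $I\cap S(\fa_\ze)$.\\

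\noindent For a graded, $\g_\ze$-stable ideal $\p$ of $S(\fa)$, let
\[
\p^\flat:=\{\varphi\in S(\fa):\ad(U)\varphi\subseteq\p\}.
\]
This is the largest $\g$-stable ideal inside $\p$, so $U\p^\flat=\p^\flat U$. It is $G$-stable if $\p$ is.

\begin{lemma}\label{flat}
If $d=\dim\g_\on$, then $\p^{d+1}\subseteq\p^\flat$.
\end{lemma}

\begin{proof}
$U$ is spanned by the products $y_1\cdots y_ju$ with $y_i\in\g_\on$, $j\leq d$ and $u\in U(\g_\ze)$. The operator $\ad u$ preserves $\p^{d+1}$, and each $\ad y_i$ sends $\p^{n+1}$ into $\p^n$.
\end{proof}

\begin{proposition}\label{orbit}
If $I\in\PP(\g,G)$, then $Z(I)$ is the closure of a unique $G$-orbit.
\end{proposition}

\begin{proof}
Write $I=P:G$, where $P$ is the annihilator of a simple module $V$. Since $V$ is finitely generated over $U(\g_\ze)$, it has a simple $U(\g_\ze)$-quotient $W$. Let $P_0:=\Ann_{U(\g_\ze)}W$ and $\q:=P_0\cap S(\fa_\ze)$. Then $\q$ is prime \cite[3.3.4]{Dixmier}.\\

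\noindent We recall why the zero set of $\q$ has a dense $\mathcal{A}$-orbit. The non-zero elements of $S(\fa_\ze)/\q$ are locally ad-nilpotent on $U(\g_\ze)/P_0$, so they form an Ore set. Its torsion ideal is finitely generated as a right ideal, hence is killed by one non-zero element, and hence is zero by primeness. So the fraction field of $S(\fa_\ze)/\q$ embeds in the quotient ring of $U(\g_\ze)/P_0$. Its $\mathcal{A}$-invariants are central there, and so are scalars. Rosenlicht's theorem gives a dense orbit $\mathcal{A}\lambda$.\\

\noindent Put $\p:=\q S(\fa)$. Then $\p^\flat V$ is a submodule of $V$ contained in $\q V\neq V$, so it is zero. By Lemma \ref{flat}, $\q^{d+1}\subseteq P\cap S(\fa_\ze)\subseteq\q$. Intersecting over $G$ gives
\[
(\q:G)^{d+1}\subseteq I\cap S(\fa_\ze)\subseteq\q:G,
\]
so $Z(I)=\overline{G\lambda}$. Uniqueness holds because an orbit is open in its closure.
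\end{proof}

\subsection{Weyl-Clifford algebras}

Let $V$ be a superspace with an even, non-degenerate, super skew-symmetric form $\omega$. The \emph{Weyl-Clifford algebra} $A(V)$ is generated by $V$, subject to $[v,w]=\omega(v,w)$. Recall that the elements $vw+(-1)^{|v||w|}wv$ span a Lie superalgebra, which the commutator action on $V$ identifies with $\mathfrak{osp}(V)$.\\

\noindent The next result is the super version of a standard splitting, compare \cite[4.6.7]{Dixmier} and \cite{BM}.

\begin{proposition}\label{Weyl}
Let $G$ be admissible and let $\fa$ be a $G$-stable ideal. Suppose that $0\neq z\in\fa_\ze$ is central in $\g$ and fixed by $G$, that $[\fa,\fa]\subseteq\C z$, and that $\fa$ has centre $\C z$. Fix $\lambda\in\fa_\ze^*$ with $\lambda(z)=1$, and give $V:=\ker\lambda$ the form $\lambda([\;,\;])$. Then:
\begin{enumerate}
\item[$(i)$] $\g=\g^\lambda\oplus V$, and $G$ is transitive on $\{\mu\in\fa_\ze^*:\mu(z)=1\}$.
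\item[$(ii)$] There is a $G_\lambda$-equivariant isomorphism of superalgebras
\[
U/(z-1)\cong A(V)\otimes B,\qquad B:=U(\g^\lambda)/(z-1).
\]
\item[$(iii)$] The map $J\mapsto A(V)\otimes J$ is a bijection on graded ideals, preserving products and intersections, and $(A(V)\otimes J):G=A(V)\otimes(J:G_\lambda)$.
\end{enumerate}
\end{proposition}

\begin{proof}
$(i)$ The decomposition follows from non-degeneracy of the form. For $v\in V_\ze$, the derivation $\ad v$ is nilpotent, and $\exp(\ad v)\in\mathcal{A}$ sends $\lambda$ to $\lambda-\lambda([v,-])$. This gives transitivity.\\

\noindent $(ii)$ The subalgebra $\g^\lambda$ preserves $V$ and its form. So there is an equivariant Lie homomorphism $\theta:\g^\lambda\to\mathfrak{osp}(V)\subseteq A(V)$ with $[\theta(x),v]=[x,v]$. The assignments
\begin{equation}\label{theta}
v\mapsto v\otimes1,\qquad x\mapsto\theta(x)\otimes1+1\otimes x\qquad(v\in V,\ x\in\g^\lambda)
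\end{equation}
respect brackets. An inverse is given by $v\otimes1\mapsto v$ and $1\otimes x\mapsto x-\theta(x)$.\\

\noindent $(iii)$ Write an element of $A(V)\otimes B$ as a sum of ordered monomials in a homogeneous basis of $V$, with coefficients in $B$. Commutators with the dual basis act as partial derivatives, up to sign. So if the element lies in a graded ideal, then so do its coefficients of top degree, and by induction all its coefficients. This gives the bijection.

By the proof of $(i)$, each element of $G$ acts as the product of some $\exp(\ad v)$ and an element of $G_\lambda$. The first factor fixes every ideal, and the last claim follows.
\end{proof}

\section{Localisation along an orbit}\label{local}

In this section and the next, $G$ is admissible, $\fa$ is a $G$-stable ideal with $[\fa,\fa]=0$, and $\lambda\in\fa_\ze^*$. Write $\Omega:=G\lambda$, $H:=G_\lambda$ and $\h:=\g^\lambda$.

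\subsection{The local ring of the orbit}

For $\mu\in\fa_\ze^*$, let $\m_\mu$ be the kernel of $\mu:S(\fa)\to\C$. Set
\[
\m:=\m_\lambda,\qquad \p:=\bigcap_{\mu\in\Omega}\m_\mu,\qquad \p_1:=\bigcap_{\mu\in\Omega\setminus G^\circ\lambda}\m_\mu,\qquad \Sigma:=S(\fa_\ze)\setminus\m .
\]
An empty intersection is the whole ring. Since $G^\circ\lambda$ is open in $\Omega$, the ideal $\p_1$ meets $\Sigma$, and by Lemma \ref{flat} so does $\p_1^\flat$.\\

\noindent The elements of $\Sigma$ commute and are locally ad-nilpotent on $U$, so they form an Ore set. Define
\[
\OO:=(S(\fa)/\p^\flat)_\Sigma,\qquad R:=(U/U\p^\flat)_\Sigma .
\]
Then $\OO$ is a supercommutative Noetherian local ring, with maximal ideal $\m\OO$. Let $U_n$ be the standard filtration of $U$, and filter $R$ by $R_n:=U_n\OO$. By the PBW theorem, the associated graded ring is $S(\g/\fa)\otimes\OO$.\\

\noindent Let $\DD$ be the set of superderivations of $R$ induced by $\Lie G$ and by the homogeneous elements of $\g$. They preserve $\OO$ and each $R_n$. By a \emph{$\DD$-module} we mean a graded $\OO$-module with an operator for each element of $\DD$, of the same parity, satisfying the Leibniz rule. The following is the usual argument for modules with a connection.

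\begin{lemma}\label{free}
A $\DD$-module which is finitely generated over $\OO$ is free.
\end{lemma}

\begin{proof}
First, let $\mathfrak{i}$ be the preimage in $S(\fa)$ of a proper, graded, $\DD$-stable ideal of $\OO$. It is stable under $G^\circ$ and $\g$, and it lies in $\m$. So $\p_1^\flat\mathfrak{i}$ is a $\g$-stable ideal contained in $\p$, and hence in $\p^\flat$. Since $\p_1^\flat$ meets $\Sigma$, the original ideal of $\OO$ is zero.\\

\noindent Now take a minimal homogeneous generating set $e_1,\dots,e_n$ of the module. Let $\mathfrak{j}$ be the ideal generated by the coefficients of all homogeneous relations $\sum\varphi_ie_i=0$. It is proper by minimality. Given $\delta\in\DD$, write $\delta e_i=\sum_j\psi_{ij}e_j$. Applying $\delta$ to a relation gives a relation with coefficients $\delta\varphi_j+\sum_i\pm\varphi_i\psi_{ij}$, so $\delta\varphi_j\in\mathfrak{j}$. Thus $\mathfrak{j}$ is $\DD$-stable, and so it is zero.
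\end{proof}

\subsection{Control Theorem}

Let $C:=\{c\in R:[\fa,c]=0\}$. This is a $\DD$-stable subalgebra of $R$, and it supercommutes with $\OO$.

\begin{lemma}\label{coordinates}
There are homogeneous elements $x_1,\dots,x_t,k_1,\dots,k_s\in\g\otimes\OO$ and $a_1,\dots,a_t\in\fa$ with the following properties, where we use the same letters for their images in $R$.
\begin{enumerate}
\item[$(i)$] Modulo $\m$, the $x_i$ give a basis of $\g/\h$, and the $k_j$ lie in $\h$ and give a basis of $\h/\fa$.
\item[$(ii)$] $[a_j,x_i]=\delta_{ij}$ and $k_j\in C$.
\item[$(iii)$] $C=\bigoplus_\beta k^\beta\OO$ and $R=\bigoplus_\alpha x^\alpha C$.
\end{enumerate}
Here $x^\alpha$ and $k^\beta$ are ordered monomials, in which odd elements have exponent at most 1.
\end{lemma}

\begin{proof}
Consider the map of $\DD$-modules
\[
\g\otimes\OO\to\Hom_\C(\fa,\OO),\qquad x\otimes\varphi\mapsto\big(a\mapsto[x\varphi,a]\big).
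\]
Its cokernel is free by Lemma \ref{free}. So its image and kernel are direct summands, and formation of the kernel commutes with reduction modulo $\m$. The kernel of the reduced map is $\h$, and this gives the $k_j$.\\

\noindent The even pairing $\lambda([\;,\;])$ embeds $\g/\h$ in the dual of $\fa$. So we can choose a homogeneous basis $\bar x_i$ of a complement to $\h$, and homogeneous $a_j\in\fa$, with $\lambda([a_j,\bar x_i])=\delta_{ij}$. The matrix $([a_j,\bar x_i])$ is invertible over $\OO$, and multiplying the $\bar x_i$ by its inverse gives the $x_i$.\\

\noindent The $x_i$ and $k_j$ give an $\OO$-basis of $(\g/\fa)\otimes\OO$. Passing to the associated graded ring shows that $R=\bigoplus x^\alpha k^\beta\OO$. For homogeneous $c\in C$ we have
\begin{equation}\label{derivative}
[a_j,x^\alpha c]=\pm\alpha_j\,x^{\alpha-\varepsilon_j}c,
\end{equation}
where $\varepsilon_j$ is the $j$th unit vector. So an element which supercommutes with every $a_j$ involves no $x_i$, and $(iii)$ follows.
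\end{proof}

\noindent We fix these elements, numbered so that $x_1,\dots,x_q$ are odd and the other $x_i$ are even. The technique of differentiating by a commutator in the next proof is that of Dixmier's reducing quadruples \cite[4.7]{Dixmier}. See also the control theorem \cite[Theorem 4.2]{Jones}.

\begin{theorem}\label{control}
Let $L$ be a graded left ideal of $R$ with $L\fa\subseteq L$. Then $L=\bigoplus_\alpha x^\alpha(L\cap C)$.
\end{theorem}

\begin{proof}
Let $u=\sum x^\alpha c_\alpha\in L$ be homogeneous, and choose $\alpha$ of maximal total degree with $c_\alpha\neq0$. Each operator $[a_j,-]$ preserves $L$. Applying it $\alpha_j$ times, for every $j$, sends $u$ to $\pm\alpha!\,c_\alpha$ by (\ref{derivative}). So $c_\alpha\in L$. Subtract $x^\alpha c_\alpha$ and repeat.
\end{proof}

\section{Induced ideals}

\subsection{Induction and restriction}

Since $[\h,\fa]\subseteq\m$, the left ideal $U(\h)\m$ is two-sided. Set
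\[
B:=U(\h)/U(\h)\m,\qquad N:=U/U\m=U\otimes_{U(\h)}B=R/R\m .
\]
Let $e\in N$ be the image of 1, and identify $B$ with $U(\h)e$. Then $N$ is an $(R,B)$-bimodule. Each $\varphi\in\Sigma$ acts on $N$ as a non-zero scalar plus a locally nilpotent operator, so every $U$-submodule of $N$ is an $R$-submodule.\\

\noindent The ring $\OO$ acts on $B$ through $\lambda$, so $k_j$ acts on $B$ as its reduction modulo $\m$. Hence $\ev(c):=ce$ defines a surjective algebra homomorphism $C\to B$. By Lemma \ref{coordinates} its kernel is $C\m$, and
\[
N=\bigoplus_\alpha x^\alpha B .
\]
In particular, a graded ideal $J$ of $B$ generates the submodule $UJ=\bigoplus_\alpha x^\alpha J$ of $N$.

\begin{definition}
For graded ideals $I$ of $U$ and $J$ of $B$, define
\[
r(I):=Ie\cap B,\qquad \Ind J:=\Ann_U(N/UJ),\qquad \Ind^GJ:=(\Ind J):G .
\]
\end{definition}

\noindent Since $U$ is free over $U(\h)$, we have $\Ann(U\otimes_{U(\h)}M)=\Ind(\Ann M)$ for every graded $B$-module $M$. We write $I_\Sigma$ for the ideal $RI$ of $R$.

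\begin{lemma}\label{adjoint}
Let $I,I'$ be graded ideals of $U$, and let $J$ be a graded ideal of $B$.
\begin{enumerate}
\item[$(i)$] $r(I)=\ev(I_\Sigma\cap C)$ is an ideal of $B$, and $Ie=Ur(I)$.
\item[$(ii)$] $I\subseteq\Ind J$ if and only if $r(I)\subseteq J$.
\item[$(iii)$] $r(II')=r(I)r(I')$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem \ref{control}, $Ie=I_\Sigma e=\bigoplus x^\alpha\ev(I_\Sigma\cap C)$, which gives $(i)$. Part $(ii)$ follows, because $IN=Ie$. Finally,
\[
II'e=IUr(I')=(Ie)r(I')=\bigoplus_\alpha x^\alpha r(I)r(I').\qedhere
\]
\end{proof}

\noindent By $(ii)$, $\Ind$ commutes with intersections. Both $r$ and $\Ind$ commute with the action of $H$. So $r(I)$ is $H$-stable when $I$ is $G$-stable, and $\Ind^GJ=\Ind^G(J:H)$.

\subsection{Lifting ideals}

We now show that induction loses no information. In the even directions we move an ideal along $\Omega$ using $G$. The odd directions need a separate argument: we multiply by as many odd functions as there are odd coordinates, and afterwards remove them by differentiation.

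\begin{proposition}\label{lift}
If $J$ is an $H$-stable ideal of $B$, then $r(\Ind^GJ)=J$.
\end{proposition}

\begin{proof}
The inclusion $\subseteq$ follows from Lemma \ref{adjoint}. We prove the other in three steps.\\

\noindent\emph{Step 1: the even directions.} Let $\widetilde J$ be the preimage of $J$ in $U(\h)$, and set
\[
L_0:=\bigcap_{\gamma\in G}U\gamma(\widetilde J),\qquad L:=RL_0,\qquad T:=L\cap C .
\]
Then $L_0$ is a $G$-stable left ideal containing $\fa_\on$, and $L_0\fa\subseteq L_0$. So $T$ is a graded left ideal of $C$ which contains $C\fa_\on=\fa_\on C$. It is stable under $\Lie G$, and hence under $\ad\g_\ze$. We claim that $\ev(T)=J$.\\

\noindent Theorem \ref{control} gives $\ev(T)=Le\cap B$, and this lies in $J$ since $Le=L_0e\subseteq UJ$. Conversely, let $v\in E:=\widetilde J\cap U_n$. The subspace $E$ is $H$-stable, so there is a vector subbundle of $\Omega\times U_n$ with fibre $\gamma(E)$ at $\gamma\lambda$. Choose $\psi\in S(\fa_\ze)$ vanishing on $\overline\Omega\setminus\Omega$, with $\psi(\lambda)=1$. The open subset $\psi\neq0$ of $\Omega$ is affine, so over it the subbundle has a section with value $v$ at $\lambda$.

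Multiplying this section by a high power of $\psi$, we obtain $u_i\in U_n$ and $\varphi_i\in S(\fa_\ze)$ such that
\[
\sum_iu_i\varphi_i(\lambda)=v,\qquad \sum_iu_i\varphi_i(\gamma\lambda)\in\gamma(E)\quad\text{for all }\gamma\in G .
\]
Since $\varphi_i-\varphi_i(\gamma\lambda)\in\gamma(\m)\subseteq\gamma(\widetilde J)$, the element $\sum u_i\varphi_i$ lies in $L_0$. It sends $e$ to $ve$, which proves the claim.\\

\noindent\emph{Step 2: the odd directions.} Let $Y$ be the span of the products $b_1\cdots b_qc$, with $b_i\in\fa_\on$ and $c\in T$. We claim that $YN\subseteq UJ$.\\

\noindent Let $y\in Y$ be homogeneous. Moving $y$ to the right past the factors of $x^\alpha$ expresses $yx^\alpha$ as a linear combination of terms $x^{\alpha'}y'$, where
\[
y'=[\cdots[[y,x_{i_1}],x_{i_2}]\cdots,x_{i_l}]
\]
and $x_{i_1},\dots,x_{i_l}$ is a subsequence of those factors. By our numbering, the odd $x_i$ come first, and there are at most $q$ of them. Each $[-,x_i]$ preserves $C$ and $\OO$.

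Apply the odd commutators to $b_1\cdots b_qc$ and expand by the Leibniz rule. In each term, either some $b_i$ is not differentiated, or $c$ is not differentiated. In the first case the term lies in $\fa_\on C$, and in the second it lies in $\OO T$. So the result lies in $T$.

An even $x_i$ is a sum of elements $x\varphi$, where $x\in\g$ and $\varphi\in\OO$ have the same parity, and $[c,x\varphi]=[c,x]\varphi$ for $c\in C$. If both are even, this operator preserves $T$ by Step 1. If both are odd, its image lies in $C\fa_\on\subseteq T$. Therefore $y'\in T$, and $yx^\alpha B\subseteq\sum x^{\alpha'}\ev(T)B\subseteq UJ$ as claimed.\\

\noindent\emph{Step 3: conclusion.} Let $I'$ be the preimage of $RYR$ in $U$, so that $I'_\Sigma=RYR$. By Step 2, $I'\subseteq\Ind J$. Since $Y$ is stable under $\Lie G$, the ideal $I'$ is $G^\circ$-stable.

The elements $a_1,\dots,a_q$ are odd. For homogeneous $c\in T$, taking commutators of $a_1\cdots a_qc\in Y$ with $x_1,\dots,x_q$ in turn gives an element of $RYR\cap C$ which is congruent to $\pm c$ modulo $\fa_\on C$. Hence $r(I')\supseteq\ev(T)=J$.\\

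\noindent Finally, let $I'':=U\p_1^\flat$. It meets $\Sigma$, so $r(I'')=B$. Let $\gamma\in G$. If $\gamma\lambda\in G^\circ\lambda$, then $\gamma\in G^\circ H$, and so $I'\subseteq\gamma(\Ind J)$. Otherwise the two-sided ideal $I''$ lies in $U\gamma(\m)$, and so in $\gamma(\Ind J)$. Thus $I'I''\subseteq\Ind^GJ$, and $r(I'I'')\supseteq J$ by Lemma \ref{adjoint}$(iii)$.
\end{proof}

\subsection{Classification over an orbit}

Let $X_\Omega$ be the set of $G$-primes $I$ of $U$ with $Z(I)=\overline\Omega$.

\begin{proposition}\label{recover}
If $I\in X_\Omega$, then $I=\Ind^Gr(I)$.
\end{proposition}

\begin{proof}
A power of $\p$ lies in $I$, so a power of the $G$-stable ideal $U\p^\flat$ does too. Hence $U\p^\flat\subseteq I$.

Set $I':=\Ind^Gr(I)$. Then $I\subseteq I'$ and $r(I')=r(I)$, by Lemma \ref{adjoint}. So the $\DD$-modules $F:=I_\Sigma\cap C$ and $F':=I'_\Sigma\cap C$ satisfy $F\subseteq F'\subseteq F+C\m$.\\

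\noindent Let $\overline C_n$ and $\overline F'_n$ be the images of $C\cap R_n$ and $F'\cap R_n$ in $C/F$. They are $\DD$-modules, finitely generated over $\OO$. For each $n$, there exists $n'\geq n$ with $\overline F'_n\subseteq\overline C_{n'}\m$. But $\overline C_{n'}/\overline F'_n$ is free by Lemma \ref{free}, so $\overline F'_n$ is a direct summand of $\overline C_{n'}$. By Nakayama's lemma it is zero. Thus $F'=F$, and $I'_\Sigma=I_\Sigma$ by Theorem \ref{control}.\\

\noindent So every element of $I'/I$ is killed on the left by an element of $\Sigma$. As $I'$ is a finitely generated right ideal, there is a single $\varphi\in\Sigma$ with $\varphi I'\subseteq I$. The $G$-stable ideal $\{u\in U:uI'\subseteq I\}$ contains $\varphi$, so it does not lie in $I$. Since $I$ is $G$-prime, $I'=I$.
\end{proof}

\begin{theorem}\label{abelian}
The maps $\Ind^G$ and $r$ are mutually inverse, inclusion preserving bijections between the $H$-primes of $B$ and $X_\Omega$. An $H$-prime $J$ is locally closed if and only if $\Ind^GJ\in\PP(\g,G)$.
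\end{theorem}

\begin{proof}
Let $J$ be $H$-prime and let $I:=\Ind^GJ$. If $I_1I_2\subseteq I$ with $I_1,I_2$ $G$-stable, then $r(I_1)r(I_2)\subseteq J$. So some $r(I_i)\subseteq J$, and then $I_i\subseteq I$. Next, $I$ contains $\p^\flat$, so $Z(I)\subseteq\overline\Omega$. If $\varphi\in I\cap S(\fa_\ze)$, then $\varphi(\lambda)\in J$, so $\varphi(\lambda)=0$. Hence $I\in X_\Omega$.

Conversely, let $I\in X_\Omega$. By Proposition \ref{recover}, $r(I)\neq B$. Suppose that $J_1J_2\subseteq r(I)$ with $J_1,J_2$ $H$-stable. Lemma \ref{adjoint} and Proposition \ref{lift} give
\[
(\Ind^GJ_1)(\Ind^GJ_2)\subseteq\Ind^Gr(I)=I .
\]
So some $\Ind^GJ_i\subseteq I$, and then $J_i\subseteq r(I)$. Thus $r(I)$ is $H$-prime. The two maps are inverse by Propositions \ref{lift} and \ref{recover}.\\

\noindent Now let $I=\Ind^GJ$, and let $J^+$ be the intersection of the $H$-primes strictly containing $J$. Then $I^+:=\Ind^GJ^+$ is the intersection of the members of $X_\Omega$ strictly containing $I$. By Proposition \ref{lift}, $I^+=I$ if and only if $J^+=J$. So if $I$ is locally closed, then so is $J$.

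For the converse, let $\mathfrak{b}$ be the intersection of the $\m_\mu$ with $\mu\in\overline\Omega\setminus\Omega$. The $G$-stable ideal $U\mathfrak{b}^\flat$ meets $\Sigma$, so it does not lie in $I$. If $I_1\supseteq I$ is a $G$-prime outside $X_\Omega$, then $Z(I_1)\subseteq\overline\Omega\setminus\Omega$. So $I_1$ contains a power of $\mathfrak{b}$, and hence contains $U\mathfrak{b}^\flat$. Therefore every $G$-prime strictly containing $I$ contains $I^+\cdot U\mathfrak{b}^\flat$. If $I^+\neq I$, this product does not lie in $I$.
\end{proof}

\section{Dixmier modules}

\subsection{Ideals of class two}

Now let $\fa$ be any ideal of $\g$ with $[\fa,[\fa,\fa]]=0$, and let $\lambda\in\fa_\ze^*$. By a \emph{$\lambda$-module} we mean a graded $\fl_\lambda$-module on which $\fa^\lambda/\fk^\lambda$ acts through $\lambda$.\\

\noindent Let $A_\lambda$ be the quotient of $U(\fa)$ by the elements $x-\lambda(x)$ for $x\in\fa^\lambda$. If $\lambda([\fa,\fa])=0$, then $A_\lambda=\C$, and we put $\theta=0$. Otherwise, $A_\lambda$ is the Weyl-Clifford algebra of $\ker\lambda/\fk^\lambda$, and Proposition \ref{Weyl}, applied to $(\g^\lambda+\fa)/\fk^\lambda$, gives a map $\theta:\g^\lambda\to A_\lambda$.

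\begin{definition}\label{module}
Let $W$ be a simple graded $A_\lambda$-module, and let $M$ be a $\lambda$-module. Make $W\otimes M$ a module over $\g^\lambda+\fa$, where $\fa$ acts on $W$, and $x\in\g^\lambda$ acts by $\theta(x)\otimes1+1\otimes x$. The associated \emph{Dixmier module} is
\[
D(\lambda,M):=U\otimes_{U(\g^\lambda+\fa)}(W\otimes M).
\]
\end{definition}

\noindent By Proposition \ref{Weyl}$(iii)$, the annihilator of $W\otimes M$ corresponds to $A_\lambda\otimes\Ann M$. So $\Ann D(\lambda,M)$ depends only on $\lambda$ and $\Ann M$. Note also that if $z\in\fa_\ze$ is central in $\g$, then it acts on $D(\lambda,M)$ by $\lambda(z)$.

\begin{theorem}\label{step}
Let $G$ be admissible, and let $\fa$ be a $G$-stable ideal with $[\fa,[\fa,\fa]]=0$. For $\lambda\in\fa_\ze^*$, let $\PP_\lambda$ be the set of members of $\PP(\fl_\lambda,G_\lambda)$ which contain $x-\lambda(x)$ for all $x\in\fa^\lambda/\fk^\lambda$. Then the rule
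\[
(\Ann M):G_\lambda\ \longmapsto\ (\Ann D(\lambda,M)):G
\]
gives a well defined map $\Phi_\lambda:\PP_\lambda\to\PP(\g,G)$, which preserves and reflects inclusions. As $\lambda$ runs over representatives of $\fa_\ze^*/G$, the images of these maps partition $\PP(\g,G)$.
\end{theorem}

\begin{proof}
If $\fa$ is abelian, this is Proposition \ref{orbit} together with Theorem \ref{abelian}. In general we take three steps.\\

\noindent First apply the abelian case to $[\fa,\fa]$. This partitions $\PP(\g,G)$ according to the orbits of forms $\lambda_1$ on $[\fa,\fa]$. Fix $\lambda_1$, and let $G_1$ be its stabiliser. Its part is identified with the set of members of $\PP(\g^{\lambda_1}/\ker\lambda_1,G_1)$ containing $x-\lambda_1(x)$ for all $x\in[\fa,\fa]$.\\

\noindent Next, let $\mathfrak{c}:=\{x\in\fa:\lambda_1([x,\fa])=0\}$. Then $\mathfrak{c}$ contains $[\fa,\fa]$, and $\mathfrak{c}/\ker\lambda_1$ is a $G_1$-stable abelian ideal of $\g^{\lambda_1}/\ker\lambda_1$. Apply the abelian case to it. The image of $[\fa,\fa]$ is central and fixed by $G_1$, so the forms $\lambda_2$ on $\mathfrak{c}$ which contribute to our part are exactly those extending $\lambda_1$. Fix such a form, and let $\g_2\subseteq\g^{\lambda_1}$ and $G_2\subseteq G_1$ be its stabilisers. Note that $\fa\subseteq\g_2$.\\

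\noindent If $\lambda_1=0$, then $\mathfrak{c}=\fa$ and $\g_2=\g^{\lambda_2}$, and we are done. Otherwise, Proposition \ref{Weyl} applies to the ideal $\fa/\ker\lambda_2$ of $\g_2/\ker\lambda_2$, with the group $G_2$. It shows that the extensions $\lambda$ of $\lambda_2$ to $\fa$ form one $G_2$-orbit. For such a $\lambda$ we have $\fa^\lambda=\mathfrak{c}$, $\g^\lambda\subseteq\g_2$ and $G_\lambda\subseteq G_2$. So the proposition gives $\g_2=\g^\lambda+\fa$, and it identifies the part belonging to $\lambda_2$ with $\PP_\lambda$.\\

\noindent The successive choices of orbits amount to the choice of a $G$-orbit in $\fa_\ze^*$. On modules, the composite of the three identifications tensors with $W$ and then induces from $\g_2$ through $\g^{\lambda_1}$ to $\g$. This is $D(\lambda,-)$.
\end{proof}

\noindent By transport of structure, $\Phi_{\gamma\lambda}(\gamma J)=\Phi_\lambda(J)$ for all $\gamma\in G$.

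\subsection{Proof of Theorem \ref{A}}

The ideal $\fa(\g)$ is stable under all even automorphisms, contains the centre of $\g$, and is nilpotent of class at most 2. So Theorem \ref{step} applies to it.

\begin{lemma}\label{terminal}
If some form $\lambda$ on $\fa:=\fa(\g)$ is terminal, then $\fa$ is even and central of dimension at most 1, and $\g/\fa$ is semisimple. In particular, this holds for $\z_f\subseteq\s_f$.
\end{lemma}

\begin{proof}
We have $\fa^\lambda=\fa$ and $\fk^\lambda=0$, so $\lambda$ is injective and $[\g,\fa]\subseteq\ker\lambda=0$. This proves the first assertion. The second centre of the nilpotent ideal $\n$ therefore equals its centre, so $\n=\fa$. The preimage of an abelian ideal of $\g/\fa$ is nilpotent, and so equals $\fa$. Hence $\g/\fa$ has no non-zero solvable ideal.
\end{proof}

\begin{definition}
Let $(f,Q)$ be a Duflo pair, and let $M$ be a graded $\s_f$-module with annihilator $Q$. In the notation of Definition \ref{data}, put $D_f(M):=M$ if $\lambda$ is terminal, and $D_f(M):=D(\lambda,D_{f'}(M))$ otherwise. Define
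\[
I(f,Q):=\Ann_UD_f(M).
\]
\end{definition}

\noindent Every even central element $z$ of $\g$ acts on $D_f(M)$ by $f(z)$. So by induction $D_{f'}(M)$ is a $\lambda$-module, and the definition makes sense. The ideal $I(f,Q)$ does not depend on the choices of modules.\\

\noindent\emph{Proof of Theorem \ref{A}.} We prove a more general statement by induction on $\dim\g$. Let $G$ be admissible, and let $G_f$ be the set of $\gamma\in G$ such that $\gamma f$ agrees with $f$ on $\fu_f$. We claim that:

\begin{enumerate}
\item[(a)] The ideals $I(f,Q):G$ are precisely the members of $\PP(\g,G)$.
\item[(b)] $I(f_1,Q_1):G=I(f_2,Q_2):G$ if and only if there exists $\gamma\in G$ such that $\gamma f_1$ agrees with $f_2$ on $\fu_{f_2}$ and $\gamma(Q_1)=Q_2$.
\item[(c)] $I(f,Q_1):G\subseteq I(f,Q_2):G$ if and only if $Q_1:G_f\subseteq Q_2:G_f$.
\end{enumerate}

\noindent Let $\fa:=\fa(\g)$. By Theorem \ref{step}, we may fix $\lambda\in\fa_\ze^*$ and consider only the forms $f$ which extend it. We must show that the corresponding Duflo pairs describe $\PP_\lambda$ in the manner of (a)--(c), with $G_\lambda$ in place of $G$.\\

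\noindent If $\lambda$ is terminal, then $\s_f=\fl_\lambda=\g$, $\fu_f=\fa$ and $G_f=G_\lambda$. So this is Proposition \ref{cores} for the group $G_\lambda$.\\

\noindent Otherwise $\dim\fl_\lambda<\dim\g$, and (a)--(c) hold for $(\fl_\lambda,G_\lambda)$. The ideal $\fa^\lambda/\fk^\lambda$ is even, central and fixed pointwise by $G_\lambda$. So for a Duflo pair $(f',Q)$ of $\fl_\lambda$, the ideal $I(f',Q):G_\lambda$ lies in $\PP_\lambda$ if and only if $f'$ agrees with $\lambda$ on $\fa^\lambda/\fk^\lambda$.

Since $\fa^\lambda=\fa\cap\g^\lambda$, this is exactly the condition for $f'$ and $\lambda$ to come from a common form $f\in\g_\ze^*$. For such an $f$, we have $\s_f=\s_{f'}$ and
\[
\Phi_\lambda\big(I(f',Q):G_\lambda\big)=I(f,Q):G .
\]
Moreover, two extensions $f_1,f_2$ of $\lambda$ agree on $\fu_{f_2}$ if and only if $f_1',f_2'$ agree on $\fu_{f_2'}$. In particular $G_f=(G_\lambda)_{f'}$. This completes the induction.\\

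\noindent Finally, take $G=\mathcal{A}\times\langle\sigma\rangle$. The ideals $I(f,Q)$ are graded, and hence $G$-stable. By Proposition \ref{cores}, $\PP(\g,G)$ is the set of graded primitive ideals. Since $\sigma$ fixes every Duflo pair, (a)--(c) become $(i)$--$(iii)$.\qed

\section{Comparison with the even part}

\subsection{Proof of Theorem \ref{B}}

\noindent\emph{Proof of Theorem \ref{B}.} The condition that the odd part lies in a solvable ideal passes to subalgebras and quotients. So by Lemma \ref{terminal}, each $\s_f$ is purely even. It is a central extension of a semisimple Lie algebra, and so it is reductive. By Duflo's theorem \cite{Duflo77}, every primitive ideal of $U(\s_f)$ is the annihilator of a simple highest weight module. The first assertion now follows from Theorem \ref{A}.\\

\noindent For the second, let $G$ be admissible for $\g$, and hence for $\g_\ze$. By induction on $\dim\g$, we construct a bijection $\PP(\g,G)\to\PP(\g_\ze,G)$ with the following property. If $z\in\g_\ze$ is central in $\g$ and fixed by $G$, and $c\in\C$, then an ideal contains $z-c$ if and only if its image does.\\

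\noindent Apply Theorem \ref{step} to the ideal $\fa:=\fa(\g)$ of $\g$, and also to the ideal $\fa_\ze$ of $\g_\ze$. Both partitions are indexed by $\fa_\ze^*/G$. Since $\lambda$ is even, its little algebra for $\g_\ze$ is the even part of $\fl_\lambda$.

If $\lambda$ is terminal, then $\g=\g_\ze$ by the first paragraph, and we use the identity on its part. Otherwise, induction gives a bijection $\PP(\fl_\lambda,G_\lambda)\to\PP((\fl_\lambda)_\ze,G_\lambda)$. By the stated property, applied to $\fa^\lambda/\fk^\lambda$, it matches the two sets $\PP_\lambda$.

Together these maps give the required bijection. By transport of structure, it does not depend on the choice of orbit representatives. It has the stated property, because on both sides an ideal belonging to $\lambda$ contains $z-c$ exactly when $\lambda(z)=c$.\\

\noindent Now take $G=\mathcal{A}\times\langle\sigma\rangle$. It fixes every ideal of $U(\g_\ze)$, so $\PP(\g_\ze,G)$ is the set of primitive ideals of $U(\g_\ze)$, and the result follows.\qed

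\subsection{An example}

Let $\g=\mathfrak{so}_4\ltimes(\C^4\oplus\g_\on)$ be the complex $N=1$ Poincar\'e superalgebra, where $\g_\on$ is the sum of the two half-spin representations. Then $\fa(\g)=\C^4\oplus\g_\on$, and $\lambda$ is a covector on $\C^4$. Theorem \ref{A} gives the following list, without repetitions.

\begin{itemize}
\item If $\lambda=0$, the little algebra is $\mathfrak{so}_4$, and we obtain the primitive ideals of $U(\mathfrak{so}_4)$.

\item If $(\lambda,\lambda)\neq0$, the form $\lambda([\;,\;])$ on $\g_\on$ is non-degenerate, and $\fl_\lambda=\mathfrak{so}_3\oplus\C$. We obtain one graded primitive ideal for each value of $(\lambda,\lambda)$ and each primitive ideal of $U(\mathfrak{so}_3)$.

\item If $\lambda\neq0$ is isotropic, this form has rank 2, and $\fl_\lambda=(\mathfrak{so}_2\ltimes\C^2)\oplus\C$. The next step of the recursion gives one ideal for each non-zero orbit of $SO_2$ on the dual of $\C^2$. The zero orbit gives one ideal for each character of $\mathfrak{so}_2$.
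\end{itemize}

\end{document}
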